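\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Sym}{Sym}

\title{Families intersecting in a translate of a large set}
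\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1986, Chung, Frankl, Graham, and Shearer conjectured that a family of subsets of $\Z_n$, any two of which intersect in a translate of a fixed set $B$, has at most $2^{n-|B|}$ members. We prove this bound in every finite abelian group, provided that $B$ is large and differs from each periodic set in at least polylogarithmically many (in $|B|$) elements. For groups of prime order, we settle the conjecture for every set $B$ whose size exceeds an absolute constant. The proof uses Fourier analysis to locate the translates on which a large family relies, and handles these with a binary linear code that avoids prescribed supports. We conclude by observing that removing the hypothesis on periodic sets would prove the whole conjecture.
\end{abstract}

\section{Introduction}

A basic question in extremal set theory asks how large a family of sets can be if any two of its members have a large intersection. Following the theorem of Erd\H{o}s, Ko, and Rado~\cite{EKR}, Katona~\cite{Katona} determined the largest families of subsets of an $n$-element set whose pairwise intersections have at least $k$ elements. The obvious candidate is a \emph{kernel system}, formed by the $2^{n-k}$ supersets of a fixed $k$-set. It is far from optimal: for fixed $k$, the sets of size at least $(n+k)/2$ make up almost half of the power set.

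The picture changes when the intersections must contain a prescribed structure. Simonovits and S\'os conjectured that kernel systems are optimal among families of graphs whose pairwise intersections contain a triangle, and Ellis, Filmus, and Friedgut~\cite{EFF} proved this by spectral methods. The analogous statement was obtained for $K_4$ by Berger and Zhao~\cite{BZ}, and very recently for all sufficiently large cliques by Fang and Huang~\cite{FH}. The survey of Ellis~\cite{Ellis} discusses many further problems of this kind.

We are concerned with an additive version. Given a finite abelian group $G$ and a set $B\subseteq G$, call a family $\cF$ of subsets of $G$ \emph{$B$-intersecting} if, for all $X,Y\in\cF$, there is some $d\in G$ with $B+d\subseteq X\cap Y$. Let $v(G,B)$ be the largest size of such a family. Chung, Frankl, Graham, and Shearer~\cite{CFGS} conjectured that kernel systems are always optimal in cyclic groups (see also Faudree, Schelp, and S\'os~\cite{FSS}, and~\cite[Conjecture~4.1]{Ellis}).

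\begin{conjecture}\label{conj}
For every $n\ge1$ and every $B\subseteq\Z_n$, we have $v(\Z_n,B)=2^{n-|B|}$.
\end{conjecture}

The conjecture was proved in~\cite{CFGS} when $B$ is an interval, and Russell~\cite{Russell} later gave an algebraic proof of this case. Griggs and Walker~\cite{GW} proved the analogue for non-cyclic translates, and verified the conjecture for infinitely many $n$ for each fixed set of integers $B$. F\"uredi, Griggs, Holzman, and Kleitman~\cite{FGHK} settled the case $|B|=3$. The last three papers all construct a subspace of $\F_2^n$ of dimension $|B|$, each coset of which contains at most one member of the family.

\subsection{Results}

We prove Conjecture~\ref{conj} for all large sets that are not nearly periodic. A subset of $G$ is \emph{periodic} if it is a union of cosets of some nontrivial subgroup; this includes $\emptyset$ and $G$. We write
\[\Delta(B)=\min\{|B\sd P| : P\subseteq G\text{ is periodic}\}.\]

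\begin{theorem}\label{thm:main}
There is an absolute constant $\kappa_0$ with the following property. Let $G$ be an abelian group of order $n$, let $B\subseteq G$, and set $\kappa=\min\{|B|,n-|B|\}$. If $\kappa\ge\kappa_0$ and $\Delta(B)\ge(\log\kappa)^{45}$, then
\[v(G,B)=2^{n-|B|}.\]
\end{theorem}

In a group of prime order we have $\Delta(B)=\kappa$, so the second hypothesis is automatic. Sets with a small complement are easy to treat separately, and we obtain the following.

\begin{corollary}\label{cor:prime}
There is an absolute constant $k_0$ such that, for every prime $p$ and every $B\subseteq\Z_p$ with $|B|\ge k_0$, we have $v(\Z_p,B)=2^{p-|B|}$.
\end{corollary}

We stress that no relation between $p$ and $|B|$ is assumed: the set may be sparse, dense, or almost all of the group. Nor is anything assumed about the overlaps between translates. For instance, $B$ may be a union of a few intervals, so that neighbouring translates differ in only a few elements. We do not prove Conjecture~\ref{conj} in full, since small sets and nearly periodic sets are not covered. Section~\ref{sec:conclusion} shows that the nearly periodic case is as hard as the entire conjecture.

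\begin{remark}
The translates of a non-periodic $k$-set form a $k$-uniform hypergraph of maximum degree $k$, but this alone does not force kernel systems to be optimal. Take disjoint sets $K$ and $Q$ of sizes $k-2$ and $4$, and consider the six $k$-sets lying between $K$ and $K\cup Q$. The sets containing $K$ and at least three elements of $Q$ pairwise intersect in one of these, and there are $\frac54\cdot2^{n-k}$ of them. Thus heavily overlapping edges are a real obstacle, and it is here that we need the group structure.
\end{remark}

Our proof does not look for one linear code that works for all translates. We show that a large $B$-intersecting family is concentrated around a single translate, and we build a code adapted to that location. The nearby translates turn out to lie along a short arithmetic progression, which allows a parity-check matrix to be chosen greedily. The greedy procedure has enough room left to accommodate the more distant translates.

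\paragraph{Organisation of the paper.} Section~\ref{sec:codes} constructs the codes, and Section~\ref{sec:overlap} describes the translates that have large overlap with $B$. In Section~\ref{sec:dense} we prove Theorem~\ref{thm:main} when $|B|\ge n/2$, and explain how the theorem implies Corollary~\ref{cor:prime}. The case $|B|\le n/2$ is proved in Section~\ref{sec:sparse}. Section~\ref{sec:conclusion} contains some open problems.

\paragraph{Notation.} Throughout, $n=|G|$, $k=|B|$, and $D=G\setminus B$. For $d\in G$ and $T\ge0$, let
\[\sigma(d)=|(B+d)\setminus B|=|(D+d)\setminus D|\qquad\text{and}\qquad\Sym(T)=\{d\in G:\sigma(d)\le T\}.\]
Note that $\sigma(-d)=\sigma(d)$ and $\sigma(d+d')\le\sigma(d)+\sigma(d')$. The \emph{density} of a family $\cA$ of subsets of $V$ is $\mu(\cA)=2^{-|V|}|\cA|$. We write $\log$ for the binary logarithm and $\ln$ for the natural one. The supersets of $B$ show that $v(G,B)\ge2^{n-k}$, so only upper bounds need proof.

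\section{Codes with forbidden supports}\label{sec:codes}

Let $V$ be a finite linearly ordered set. The \emph{position} of an element $v$ in a set $S\ni v$ is the number of elements of $S$ that precede $v$. We call a family of subsets of $V$ \emph{staggered} if no element has the same position in two of its members. The basic example is a family of translates of a set of integers.

Given a map $\theta\colon V\to\F_2^m$, which we view as a parity-check matrix, the \emph{syndrome} of $Y\subseteq V$ is $\theta(Y)=\sum_{v\in Y}\theta(v)$. For non-cyclic translates and $\cT=\emptyset$, the conclusion of the next lemma goes back to Griggs and Walker~\cite{GW}. We need the additional family $\cT$.

\begin{lemma}\label{lem:code}
Let $m\ge0$ be an integer, and let $\cS$ and $\cT$ be families of subsets of $V$ of size at most $m$. Suppose that $\cS$ is staggered, and that
\[\sum_{S\in\cT:\,v\in S}2^{|S|-m}\le\frac12\qquad\text{for every }v\in V.\]
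Then there is a map $\theta\colon V\to\F_2^m$ such that distinct subsets of any one member of $\cS\cup\cT$ have distinct syndromes.
\end{lemma}

\begin{proof}
The case $m=0$ is trivial. For $m\ge1$, we choose the vectors $\theta(v)$ in order, keeping them linearly independent on each $S\in\cS\cup\cT$. For each such $S$ containing $v$, the vector $\theta(v)$ must therefore avoid a subspace whose dimension is the position of $v$ in $S$.

The subspaces arising from $\cS$ have distinct dimensions, all at most $m-1$. Let $\Pi$ be the one of dimension $m-1$ if it exists, and an arbitrary hyperplane otherwise. A subspace of dimension $j$ contains at most $2^{j-1}$ of the $2^{m-1}$ vectors outside $\Pi$. Hence the proportion of these vectors that are forbidden is at most
\[\sum_{j=0}^{m-2}2^{j-m}+\sum_{S\in\cT:\,v\in S}2^{|S|-m}<1,\]
and we can choose $\theta(v)$.
\end{proof}

\section{Translates with large overlap}\label{sec:overlap}

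The hypothesis on $\Delta(B)$ is used through the following proposition.

\begin{proposition}\label{prop:overlap}
There is an absolute constant $T_0$ such that, if $T\ge T_0$ is an integer and $\Delta(B)\ge T^{11}$, then
\begin{itemize}
\item[(a)] $|\Sym(T)|\le14T$, and
\item[(b)] the family $\{D+d:d\in\Sym(T)\}$ is staggered for some linear order on $G$.
\end{itemize}
\end{proposition}

We prepare for the proof with two lemmas. A \emph{$d$-run} of length $\ell$ is a set of $\ell$ distinct elements $x,x+d,\dots,x+(\ell-1)d$. A coset of $\langle d\rangle$ that meets both $B$ and $D$ splits into maximal $d$-runs lying alternately in $B$ and in $D$. Over all such cosets, there are exactly $\sigma(d)$ maximal runs of each kind.

\begin{lemma}\label{lem:runs}
Suppose that $\Delta(B)\ge1$. Let $d\ne0$, and let $\ell$ be a positive integer with $\ell\sigma(d)\le\Delta(B)$. Then some coset of $\langle d\rangle$ contains a $d$-run of length $\ell$ in $B$ and another in $D$. In particular, $d$ has order at least $2\ell$, and $\sigma(h)\ge\ell$ for some $h\in\langle d\rangle$.
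\end{lemma}

\begin{proof}
Otherwise, in each coset meeting both sets, all the maximal runs of one of the two kinds have length less than $\ell$. Moving these runs to the other set turns $B$ into a union of cosets of $\langle d\rangle$. This changes at most $\sigma(d)(\ell-1)<\Delta(B)$ elements, a contradiction. For the last assertion, let $h$ translate the first run onto the second.
\end{proof}

\begin{lemma}\label{lem:order}
Let $g\in G$ and let $J$ be a positive integer. Suppose that some coset of $\langle g\rangle$ meets both $B$ and $D$, and contains a $g$-run of length $\sigma(g)(2J+1)$ in each. Then $\{D+jg:|j|\le J\}$ is staggered for some linear order on $G$.
\end{lemma}

\begin{proof}
Write $D_j=D+jg$. Call $z\in G$ \emph{clean} if the elements $z+jg$ with $|j|\le J$ all lie in $B$ or all lie in $D$. Each coset of $\langle g\rangle$ has at least $2\sigma(g)(2J+1)$ elements and splits into at most $2\sigma(g)$ runs, so it contains a clean element. The coset in the statement contains clean elements $x\in B$ and $y\in D$.

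For $z$ and $w$ in the same coset, let $[z,w)$ denote the run $z,z+g,\dots,w-g$, which is empty if $z=w$. Translating by $g$ shows that
\begin{equation}\label{eq:flux}
|D_j\cap[z,w)|-|D_{j-1}\cap[z,w)|=\mathbf 1[z\in D_j]-\mathbf 1[w\in D_j].
\end{equation}
For a whole coset, the corresponding difference is zero.

We order $G$ by listing first $[x,y)$, then each of the other cosets in steps of $g$ starting from a clean element, and finally $[y,x)$. Let $N_j(v)$ be the number of elements of $D_j$ preceding $v$. Summing~\eqref{eq:flux} over the pieces preceding $v$ gives, for $-J<j\le J$,
\[N_j(v)-N_{j-1}(v)=c(v)-\mathbf 1[v\in D_j].\]
Here $c(v)=0$ if $v$ lies in the coset of $x$, and $c(v)=\mathbf 1[z\in D]-1$ if $v$ lies in another coset, listed starting from $z$. In both cases $c(v)\le0$. Hence, if $-J\le i<j\le J$ and $v\in D_j$, then $N_j(v)<N_i(v)$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:overlap}]
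We may assume that $\Sym(T)$ contains some $d\ne0$. By Lemma~\ref{lem:runs}, the order of $d$ is at least $2T^{10}$, and $\sigma$ takes a value of at least $T^{10}$ on $\langle d\rangle$. We first show that
\begin{equation}\label{eq:growth}
|\Sym(R)|\le14R\qquad\text{whenever }T\le R\le T^9,
\end{equation}
which includes part~(a). Consecutive values of $\sigma(jd)$ differ by at most $T$, so there is some $h$ with $4R\le\sigma(h)\le5R$. Let $X=B\sd(B+h)$, so that $8R\le|X|\le10R$. For $a\in\Sym(R)$ we have $|X\sd(X+a)|\le4R$, and hence $|X\cap(X+a)|\ge|X|-2R\ge\frac34|X|$. Since $\sum_{a\in G}|X\cap(X+a)|=|X|^2$, we obtain $|\Sym(R)|\le\frac43|X|\le14R$.

For part~(b), we place $\Sym(T)$ in a short arithmetic progression. Let $R$ be an integer with $T\le R\le T^7$, and let $a\in\Sym(R)$. The elements $ia+jd$ with $0\le i\le28T$ and $0\le j\le28R$ lie in $\Sym(56TR)$, which has at most $28^2TR$ elements by~\eqref{eq:growth}. Two of them therefore coincide. As the order of $d$ exceeds $28R$, this gives integers $q$ and $r$ with
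\begin{equation}\label{eq:relation}
qa=rd,\qquad1\le q\le28T,\qquad|r|\le28R.
\end{equation}

Define $\psi\colon\Sym(T^7)\to\Q$ by $\psi(a)=r/q$, using any relation~\eqref{eq:relation} with $R=T^7$. Suppose that $a_1+a_2=a_3$, and that $q_ia_i=r_id$ are such relations. The integer $r_1q_2q_3+r_2q_1q_3-r_3q_1q_2$ annihilates $d$ and has absolute value at most $3\cdot28^3T^9<2T^{10}$, so it is zero. Taking $a_2=0$ shows that $\psi$ is well defined. In general we get $\psi(a_1+a_2)=\psi(a_1)+\psi(a_2)$ whenever all three elements lie in $\Sym(T^7)$.

The map $\psi$ is also injective. Indeed, if $\psi(a_1)=\psi(a_2)$, then $q_1q_2(a_1-a_2)=0$. However, Lemma~\ref{lem:runs} shows that every nonzero element of $\Sym(2T^7)$ has order at least $2\lfloor T^4/2\rfloor>(28T)^2$.

Let $J=(28T)^2$, and let $Q$ be the image of $\psi(\Sym(T))$ in $\Q/\Z$. Since $0\in Q$, the sumsets $Q,\,Q+Q,\,Q+Q+Q,\dots$ form a chain. By additivity, the first $J$ of them lie in the image of $\psi(\Sym(JT))$. They thus consist of fractions with denominator at most $28T$, and there are fewer than $J$ of these in $\Q/\Z$. Hence two consecutive sumsets among the first $J$ are equal. Their common value is closed under addition, so it is a subgroup $\frac1q\Z/\Z$, where $q\le28T$.

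Choose $b\in\Sym(JT)$ with $\psi(b)=u+1/q$ for an integer $u$. By~\eqref{eq:relation}, we have $|u|\le28JT+1$. Since $\psi(d)=1$, the element $g=b-ud$ satisfies
\[\sigma(g)\le30JT^2\qquad\text{and}\qquad\psi(g)=1/q.\]
Any $a\in\Sym(T)$ has $\psi(a)=j/q$ for an integer $j$, and $|j|\le28Tq\le J$ by~\eqref{eq:relation}. As $J\sigma(g)\le T^7$, additivity gives $\psi(jg)=j/q$, and injectivity gives $a=jg$. Thus $\Sym(T)\subseteq\{jg:|j|\le J\}$.

Finally, $g\neq 0$, and $\sigma(g)^2(2J+1)=O(T^{10})$ is at most $\Delta(B)$ when $T_0$ is large. Part~(b) now follows from Lemmas~\ref{lem:runs} and~\ref{lem:order}.
\end{proof}

\section{Dense sets}\label{sec:dense}

When $B$ is dense, a counting argument is enough to locate the family. The following proposition gives Theorem~\ref{thm:main} for $|B|\ge n/2$.

\begin{proposition}\label{prop:dense}
If $m=|D|$ is sufficiently large and $\Delta(B)\ge(\log m)^{45}$, then $v(G,B)=2^m$.
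\end{proposition}

\begin{proof}
Let $\cD$ consist of the complements of the members of a $B$-intersecting family, so that the union of any two members of $\cD$ lies in a translate of $D$. Suppose that $|\cD|>2^m$. Set $L=\lceil4\log m\rceil$ and $T=15L^2$, and note that Proposition~\ref{prop:overlap} applies to both.

Fix an element of some member of $\cD$. Every member of $\cD$ lies in one of the $m$ translates of $D$ containing this element. After translating $\cD$, we may thus assume that more than $2^m/m$ of its members are subsets of $D$. At most $m^2$ translates $D+d$ meet $D$, and each of those with $\sigma(d)>L$ contains at most $2^{m-L}$ subsets of $D$. Since $m^22^{m-L}+1<2^m/m$, some nonempty member of $\cD$ lies in no translate $D+d$ with $\sigma(d)>L$. Taking unions with this member, we see that every member of $\cD$ lies in $U=D+\Sym(L)$. Proposition~\ref{prop:overlap}(a) gives $|U\setminus D|\le14L^2$.

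Now let
\[\cS=\{D+d:d\in\Sym(T)\}\qquad\text{and}\qquad\cT=\{(D+d)\cap U:d\notin\Sym(T)\}.\]
By Proposition~\ref{prop:overlap}(b), the family $\cS$ is staggered for some order. The members of $\cT$ have size at most $m-T+14L^2\le m-L$, and each element of $G$ lies in at most $m\le2^{L-1}$ of them. Hence Lemma~\ref{lem:code} provides a map $\theta\colon G\to\F_2^m$. Any two members of $\cD$ lie in a common member of $\cS\cup\cT$, so they have distinct syndromes. This contradicts $|\cD|>2^m$.
\end{proof}

We next deduce the result for groups of prime order from Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:prime}]
We may assume that $\kappa\ge(\log\kappa)^{45}$ for all $\kappa\ge\kappa_0$, and we set $k_0=20^{\kappa_0}$. If $m=|D|\ge\kappa_0$, then Theorem~\ref{thm:main} applies.

Otherwise $p>20^m$. By Dirichlet's pigeonhole argument, after multiplying by a nonzero residue we may assume that $D\subseteq[-w,w]$, where $w=\lfloor p/20\rfloor$. Define $\cD$ as in the previous proof. We may assume that it has a nonempty member and, after translating, that this member contains $0$. Then all members of $\cD$ lie in $[-2w,2w]$, so any two distinct members lie in a common translate $D+j$ with $|j|\le3w$. These translates lie in $[-4w,4w]$, and they are staggered in the natural order on this interval. Lemma~\ref{lem:code} with $\cT=\emptyset$ gives $|\cD|\le2^m$.
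\end{proof}

\section{Sparse sets}\label{sec:sparse}

The next proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:sparse}
If $k=|B|$ is sufficiently large and $\Delta(B)\ge(\log k)^{45}$, then $v(G,B)=2^{n-k}$.
\end{proposition}

Here $n$ may be arbitrarily large in terms of $k$, so a typical set may contain a great many translates of $B$, and counting no longer locates the family. In this section, $k$ is large and $B$ is not periodic. We call the translates of $B$ \emph{edges}, so that every element lies in exactly $k$ edges. An edge $e$ is \emph{$T$-close} if $|e\setminus B|\le T$.

For a family $\cF$ and sets $Z\subseteq W\subseteq G$, the \emph{fibre} of $\cF$ over $W$ at $Z$ is $\{X\setminus W:X\in\cF,\ X\cap W=Z\}$, regarded as a family of subsets of $G\setminus W$. The density of $\cF$ is the average of the densities of its fibres over $W$.

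We need two lemmas. The first finds a dense fibre.

\begin{lemma}\label{lem:fibre}
Let $L$ be an integer with $2^L\ge4k^2$, let $U=B+\Sym(L)$, and suppose that $|U|\le2k$. Then every $B$-intersecting family of density at least $2^{-k}$ has a fibre of density at least $1/(12k^2)$ over some translate of $U$.
\end{lemma}

The second says that very few sets can meet all the members of a dense fibre in edges having many elements outside $W$.

\begin{lemma}\label{lem:cross}
Let $Z\subseteq W\subseteq G$ with $|W|\le2k$, and let $1\le s\le k/4$. Let $\cF$ and $\cF'$ be families of subsets of $G$, where the fibre of $\cF$ over $W$ at $Z$ has density $\alpha\ge4k^22^{-s}$. Suppose that, for all $X\in\cF'$ and all $Y\in\cF$ with $Y\cap W=Z$, the set $X\cap Y$ contains an edge $e$ with $|e\setminus W|\ge s$. Then every fibre of $\cF'$ over $W$ has density at most $2^{-3k/2}(1-\alpha)$.
\end{lemma}

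Both lemmas are proved in Section~\ref{sec:fourier}. We first use them to derive the proposition.

\subsection{The exact bound}

We follow the usual stability strategy (see, for example,~\cite{EKL}), showing that exceptional members cost the family more than they contribute.

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
Suppose that $\cF$ is $B$-intersecting and that $\mu(\cF)>2^{-k}$. Set
\[L=\lceil5\log k\rceil,\qquad T_1=15L^2,\qquad T_2=2T_1,\qquad t=14T_2^2,\qquad T_3=4t.\]
As $T_3^{11}=O((\log k)^{44})$, Proposition~\ref{prop:overlap} applies to each of $L$, $T_1$, $T_2$, and $T_3$. Let
\[U=B+\Sym(L),\qquad K=\bigcap_{d\in\Sym(T_2)}(B+d),\qquad W=B+\Sym(T_3).\]
Then $K\subseteq B\subseteq U\subseteq W$, and Proposition~\ref{prop:overlap}(a) gives $|U\setminus B|\le14L^2$, $|B\setminus K|\le t$, and $|W|\le2k$. Write $m=|W|-k$.

\medskip\noindent\emph{Locating the family.}
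By Lemma~\ref{lem:fibre}, after translating $\cF$ we may assume that it has a fibre over $U$ of density at least $1/(12k^2)\ge4k^22^{-L}$. Let $\cF'$ consist of the members of $\cF$ that contain no $T_1$-close edge. Every edge $e$ with $|e\setminus U|<L$ is $T_1$-close. Hence Lemma~\ref{lem:cross}, applied over $U$ with $s=L$, gives
\begin{equation}\label{eq:far}
\mu(\cF')\le2^{-3k/2}.
\end{equation}
Let $\cF_0=\{X\in\cF:K\subseteq X\}$, and define $\delta$ by $\mu(\cF_0)=(1-\delta)2^{-k}$. Since $\cF\setminus\cF_0\subseteq\cF'$, we have $\delta<2^{-k/2}\le1/8$.

\medskip\noindent\emph{Constructing the code.}
Call an edge $e$ \emph{inner} if $|e\setminus W|<2t$. An inner edge has at least $k/2$ elements in $W$, so there are at most $4k$ inner edges. Let
\[\cS=\{W\setminus e:e\text{ is $T_3$-close}\},\qquad\cT=\{W\setminus(e\cup K):e\text{ is inner but not $T_3$-close}\}.\]
The members of $\cS$ have size $m$. They are obtained from the sets in Proposition~\ref{prop:overlap}(b) by deleting the common part $G\setminus W$, so $\cS$ is staggered for some order on $W$. If $e$ is inner but not $T_3$-close, then
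\[|W\setminus(e\cup K)|=|W|-|e\cap W|-|K\setminus e|\le|W|-(k-2t)-(T_3-t)=m-t.\]
Since $4k2^{-t}\le1/2$, Lemma~\ref{lem:code} provides a map $\theta\colon W\to\F_2^m$.

Call a set $Z$ with $K\subseteq Z\subseteq W$ a \emph{pattern}, and let $\alpha(Z)$ be the density of the fibre of $\cF$ over $W$ at $Z$. Divide the patterns into classes according to the syndrome $\theta(W\setminus Z)$. As $\theta$ maps $W\setminus B$ to a basis, there are $2^m$ classes, each of size $2^{|B\setminus K|}\le2^t$. Two distinct patterns in the same class cannot both contain $e\cap W$ for an inner edge $e$, since their complements in $W$ would then lie in a common member of $\cS\cup\cT$.

Fix a class, and let $a$ be the largest value of $\alpha$ on it. We claim that
\begin{equation}\label{eq:class}
\sum_{Z\text{ in the class}}\alpha(Z)\le1-\frac{1-a}2.
\end{equation}
If $a\le2^{-t-1}$, then the sum is at most $1/2$. Otherwise $a\ge4k^22^{-2t}$. Members of $\cF$ with different patterns from the class share an edge that is not inner. By Lemma~\ref{lem:cross} with $s=2t$, each of the other patterns in the class therefore has $\alpha(Z)\le2^{-3k/2}(1-a)$. The sum is then at most $a+2^{t-3k/2}(1-a)$, which proves~\eqref{eq:class}.

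The average of the left-hand side of~\eqref{eq:class} over all classes is $2^k\mu(\cF_0)=1-\delta$. Hence $\delta\ge0$, and the average of $1-a$ is at most $2\delta$. Call a pattern $Z$ \emph{heavy} if $\alpha(Z)\ge1-4\delta$. By Markov's inequality there are at least $2^{m-1}$ heavy patterns, and each has $\alpha(Z)\ge1/2$.

\medskip\noindent\emph{Bounding the exceptional members.}
Call a pattern \emph{bad} if it contains $e\cap W$ for some inner edge $e$ that is not $T_2$-close. We show that some heavy pattern is not bad.

The $T_1$-close edges lie in $W$, so by~\eqref{eq:far} at most $2\cdot2^{|W|}\mu(\cF')\le2^{m+1-k/2}$ heavy patterns contain no $T_1$-close edge. Next, let $f$ be a $T_1$-close edge, and let $e$ be inner but not $T_2$-close. If $e$ is $T_3$-close, then $e\subseteq W$ and $|(e\cap W)\setminus f|\ge T_2-T_1\ge L$. If it is not, then $|(e\cap W)\setminus f|\ge T_3-T_1-2t\ge L$. In either case, at most $2^{m-L}$ patterns contain both $f$ and $e\cap W$. The number of bad heavy patterns is therefore at most
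\[2^{m+1-k/2}+14T_1\cdot4k\cdot2^{m-L}<2^{m-1}.\]

Let $Z$ be a heavy pattern that is not bad. Take $X\in\cF\setminus\cF_0$ and $Y\in\cF$ with $Y\cap W=Z$, and let $e\subseteq X\cap Y$ be an edge. It is not $T_2$-close, because $K\not\subseteq X$. As $e\cap W\subseteq Z$ and $Z$ is not bad, it follows that $e$ is not inner. Lemma~\ref{lem:cross} with $s=2t$ now gives $\mu(\cF\setminus\cF_0)\le4\delta\,2^{-3k/2}$. Hence
\[\mu(\cF)\le(1-\delta)2^{-k}+4\delta\,2^{-3k/2}\le2^{-k},\]
a contradiction.
\end{proof}

\subsection{Random hitting sets}\label{sec:fourier}

Both lemmas rest on an eigenvalue argument in the style of Hoffman's bound, as used in~\cite{EFF,FH}. We also need two classical inequalities. The Harris--Kleitman inequality~\cite{Harris,Kleitman} states that, under the uniform measure on subsets of a finite set, two down-sets are positively correlated, while a down-set and an up-set are negatively correlated. Shearer's inequality~\cite{CFGS} states that, if each element of $G$ lies in exactly $r$ of the sets $U_1,\dots,U_N$, and $X$ is a random subset of $G$, then the entropies of the sets $X\cap U_i$ sum to at least $r$ times the entropy of $X$.

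Let $H$ be chosen uniformly at random among the subsets of $G$ that meet every edge. These form an up-set, so
\begin{equation}\label{eq:miss}
\Pr[H\cap I=\emptyset]\le2^{-|I|}\qquad\text{for every }I\subseteq G.
\end{equation}
Let $X$ be an independent, uniformly random subset of $G$. For $S\subseteq G$ and a family $\cA$, set
\[\lambda_S=\E(-1)^{|H\cap S|}\qquad\text{and}\qquad\widehat\cA(S)=\E\big[\mathbf 1[X\in\cA](-1)^{|X\cap S|}\big].\]
The set $X\cap(X\sd H)=X\setminus H$ contains no edge. Thus, if every member of $\cA$ shares an edge with every member of $\cA'$, then
\begin{equation}\label{eq:zero}
0=\Pr[X\in\cA,\ X\sd H\in\cA']=\mu(\cA)\mu(\cA')+\sum_{S\ne\emptyset}\lambda_S\widehat\cA(S)\widehat{\cA'}(S).
\end{equation}

To estimate $\lambda_S$ for $S\neq\emptyset$, fix $v\in S$ and let $e_1,\dots,e_k$ be the edges containing $v$. Let $E_i$ be the event that $i$ is the least index with $H\cap e_i=\{v\}$. Outside these events, $H\mapsto H\sd\{v\}$ is an involution that reverses the sign of $(-1)^{|H\cap S|}$. Therefore
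\begin{equation}\label{eq:critical}
\lambda_S=\sum_{i=1}^k\E\big[\mathbf 1_{E_i}(-1)^{|H\cap S|}\big].
\end{equation}
By~\eqref{eq:miss} we have $\Pr[E_i]\le2^{1-k}$, so $|\lambda_S|\le k2^{1-k}$.

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
Let $\cA$ be the given fibre of $\cF$, and let $\cA'$ be a fibre of $\cF'$ of density $\alpha'>0$. We define two down-sets of subsets of $G\setminus W$. Let $\cN$ consist of those $Y$ for which some member of $\cA'$ shares no edge with $Y$. Let $\cP$ consist of those $Y$ that contain none of the sets $e\setminus W$, where $e$ is an edge that meets $W$ and has $|e\setminus W|\ge s$.

By hypothesis, $\cN\cap\cP$ is disjoint from $\cA$. At most $2k^2$ edges meet $W$, so $\mu(\cP)\ge1-2k^22^{-s}\ge1-\alpha/2$. The Harris--Kleitman inequality gives $\mu(\cN)\le(1-\alpha)/(1-\alpha/2)$. Hence the complement $\cC$ of $\cN$ has density $\gamma>0$, where
\[\frac{1-\gamma}{\gamma}\le\frac{2(1-\alpha)}{\alpha}.\]

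Every member of $\cC$ shares an edge with every member of $\cA'$. We regard both as families of subsets of $G$ with the same densities, by allowing arbitrary intersections with $W$. Then~\eqref{eq:zero}, the Cauchy--Schwarz inequality, and Parseval's identity give $\gamma\alpha'\le k2^{1-k}\sqrt{\gamma(1-\gamma)\alpha'}$. Consequently,
\[\alpha'\le4k^24^{-k}\cdot\frac{2(1-\alpha)}{\alpha}\le2^{s+1-2k}(1-\alpha)\le2^{-3k/2}(1-\alpha).\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fibre}]
We first refine the estimate for $\lambda_S$. In~\eqref{eq:critical}, write $e_i=B+g_i$, and suppose that there is some $u\in S\setminus(U+g_i)$. Then $u\notin e_i$, and every edge $f$ containing $u$ has $|f\setminus e_i|>L$.

Consider the part of $E_i$ on which every edge containing $u$ meets $H\setminus\{u,v\}$. There, replacing $H$ by $H\sd\{u\}$ gives another set meeting all edges, and does not change which $e_j$ satisfy $H\cap e_j=\{v\}$. This is a sign-reversing involution, so this part contributes nothing to~\eqref{eq:critical}. On the rest of $E_i$, the set $H$ misses $(e_i\cup f)\setminus\{u,v\}$ for one of the $k$ edges $f$ containing $u$. By~\eqref{eq:miss}, this has probability at most $k2^{1-k-L}$. Hence
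\[|\lambda_S|\le2^{1-k}\,|\{g\in G:S\subseteq U+g\}|+k^22^{1-k-L}.\]

Now let $\cF$ be $B$-intersecting with density $\mu\ge2^{-k}$, and apply~\eqref{eq:zero} with $\cA=\cA'=\cF$. Since $\sum_S\widehat\cF(S)^2=\mu$ and $k^22^{1-k-L}\le\mu/2$, we obtain
\begin{equation}\label{eq:variance}
\sum_{g\in G}\ \sum_{\emptyset\ne S\subseteq U+g}\widehat\cF(S)^2\ge2^{k-2}\mu^2.
\end{equation}

For $Z\subseteq U+g$, let $\mu\rho_g(Z)$ be the density of the fibre of $\cF$ over $U+g$ at $Z$. With $Z$ uniformly distributed, we have $\E\rho_g=1$, and the inner sum in~\eqref{eq:variance} equals $\mu^2\,\E(\rho_g-1)^2$. Let $M\ge1$ be the largest value taken by any $\rho_g$. Comparing second derivatives shows that $(x-1)^2\le2M(x\ln x-x+1)$ for $0\le x\le M$. Thus~\eqref{eq:variance} yields
\[2^{k-2}\le2M\sum_{g\in G}\E[\rho_g\ln\rho_g].\]

A uniformly random member of $\cF$ has entropy $n\ln2-\ln(1/\mu)$, and its intersection with $U+g$ has entropy $|U|\ln2-\E[\rho_g\ln\rho_g]$. Each element lies in $U+g$ for exactly $|U|$ values of $g$, so Shearer's inequality gives
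\[\sum_{g\in G}\E[\rho_g\ln\rho_g]\le|U|\ln(1/\mu)\le2k^2\ln2.\]
It follows that $M\ge2^k/(12k^2)$, and the corresponding fibre has density $M\mu\ge1/(12k^2)$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have shown that kernel systems are optimal for large sets that are not nearly periodic. We made no attempt to optimise $\kappa_0$ or the exponent $45$. The hypothesis on $\Delta(B)$, however, cannot be removed from Theorem~\ref{thm:main} without proving all of Conjecture~\ref{conj}.

\begin{proposition}
If Conjecture~\ref{conj} fails for some $B'\subseteq\Z_r$, then it fails for sets $B\subseteq\Z_n$ with $\Delta(B)\le|B'|$ and with both $|B|$ and $n-|B|$ arbitrarily large.
\end{proposition}

\begin{proof}
Clearly $r\ge2$. Let $\cF'$ be $B'$-intersecting with density greater than $2^{-|B'|}$. Take $n=qr$ with $q$ large, and identify $\Z_r$ with a subgroup of $\Z_n$. Let $P$ be a union of $\lfloor q/2\rfloor$ of its other cosets, and set $B=B'\cup P$. The sets $X\supseteq P$ with $X\cap\Z_r\in\cF'$ form a $B$-intersecting family of density $2^{-|P|}\mu(\cF')>2^{-|B|}$.
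\end{proof}

A natural next step is to remove the dependence on $\kappa$.

\begin{problem}
Is there an absolute constant $C$ such that $v(G,B)=2^{n-|B|}$ whenever $\Delta(B)\ge C$?
\end{problem}

Finally, our codes depend on the family under consideration. Our argument therefore does not decide the stronger conjecture of Griggs and Walker~\cite{GW}, which asks for a single code, even in the setting of Corollary~\ref{cor:prime}.

\begin{problem}
Let $p$ be prime, and let $B\subseteq\Z_p$ have sufficiently large size $k$. Is there a map from $\Z_p$ to $\F_2^k$ that sends every translate of $B$ to a basis?
\end{problem}

\end{document}
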